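\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,9in}]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\title[The openness property on almost complex four-manifolds]{The Openness Property for Plurisubharmonic Functions on Almost Complex Four-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
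\begin{abstract}
We prove the openness conjecture of Demailly and Koll\'ar on arbitrary smooth almost complex four-manifolds: if $\varphi$ is plurisubharmonic, the exponents $c>0$ for which $e^{-2c\varphi}$ is integrable near a given point form an open interval. More precisely, the critical exponent is always computed by a smooth pseudo-holomorphic curve together with a weight. Along the way, we extend Skoda's integrability theorem, with its sharp constant, to almost complex manifolds of every dimension.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Plurisubharmonic functions and their singularity exponents}
Throughout the paper, $(M,J)$ is a smooth almost complex manifold of real dimension $2n$. Distances and volumes refer to a smooth metric, whose choice plays no role. A \textbf{$J$-disc} is a $J$-holomorphic map from the unit disc $\D\subset\C$ into $M$.

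\begin{dfn}
An upper semicontinuous function $\varphi:M\to[-\infty,+\infty)$, not identically $-\infty$ on any open set, is \textbf{$J$-plurisubharmonic} ($J$-psh) if $\varphi\circ f$ is subharmonic or identically $-\infty$ for every $J$-disc $f$.
\end{dfn}

The word psh, with no prefix, always refers to the standard structure $J_0$ of $\C^n$. A $J$-psh function is locally integrable and its Levi form is nonnegative in the sense of distributions (see \cite{pali}, \cite{HL}). We set $S(x,r):=\max_{\overline B(x,r)}\varphi$.

\begin{dfn}
The \textbf{Lelong number} and the \textbf{singularity exponent} of $\varphi$ at $x$ are
\begin{align*}
\nu(\varphi,x):=\lim_{r\to0^+}\frac{S(x,r)}{\log r},\qquad c_x(\varphi):=\sup\big\{c\ge0 \mbox{ s.t. } e^{-2c\varphi}\mbox{ is integrable near }x\big\}.
\end{align*}
\end{dfn}

\subsection{Main results and earlier work}
If $J$ is integrable, H. Skoda \cite{skoda} showed that $1/\nu\le c_x\le n/\nu$. J.-P. Demailly and J. Koll\'ar \cite{DK} conjectured that the supremum defining $c_x(\varphi)$ is never attained and, more precisely, that the volume of $\{\varphi<\log r\}$ is at least a constant times $r^{2c_x(\varphi)}$. Both statements were proved for $n=2$ by C. Favre and M. Jonsson \cite{FJ}. In every dimension, the first is due to B. Berndtsson \cite{berndtsson} and the second to Q. Guan and X. Zhou \cite{GZ2}, who also obtained the strong form of openness \cite{GZ1}. All these proofs of openness produce holomorphic functions with weighted $L^2$ bounds, whereas a generic almost complex structure has no non-constant holomorphic function, even locally.

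In the non-integrable case, Lelong numbers have been studied for instance in \cite{elkhadhra}, \cite{DDK} and in the appendices of \cite{TWZZ}. J.-P. Rosay \cite{rosay} discovered that logarithmic singularities behave differently there: a $J$-holomorphic curve is always polar, but in general no $J$-psh function has positive Lelong numbers along it. To the best of our knowledge, neither Skoda's sharp inequality nor the openness property was available for non-integrable structures. We prove the former in every dimension and the latter in real dimension four.

\begin{thm}\label{thm skoda}
Let $\varphi$ be $J$-psh on $(M^{2n},J)$. Then
\begin{align*}
\frac{1}{\nu(\varphi,x)}\le c_x(\varphi)\le\frac{n}{\nu(\varphi,x)},\qquad\forall\,x\in M.
\end{align*}
\end{thm}

\begin{thm}\label{thm main}
Let $\varphi$ be $J$-psh on $(M^4,J)$ and let $x\in M$ be such that $c:=c_x(\varphi)<+\infty$.

Then, there is a germ of smooth $J$-holomorphic curve $\Sigma$ through $x$ such that, for $p$ near $x$, either
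\begin{align}\label{eq finite}
\varphi(p)\le\frac{1+b}{bc}\log\big(\dist(p,\Sigma)+\dist(p,x)^b\big)+O(1)
\end{align}
for some real number $b\ge1$, or
\begin{align}\label{eq infinite}
\varphi(p)\le\frac1c\log\dist(p,\Sigma)+O(1).
\end{align}
In particular, for every neighbourhood $U$ of $x$ we have
\begin{align*}
\liminf_{r\to0^+}r^{-2c}\vol\big(U\cap\{\varphi<\log r\}\big)>0\qquad\mbox{and}\qquad\int_Ue^{-2c\varphi}\,d\vol=+\infty.
\end{align*}
\end{thm}

Since \eqref{eq finite} implies $\nu(\varphi,x)>1/c$, we also get the equality case in Skoda's inequality (for integrable $J$, see \cite{BM} and \cite{FJ}).

\begin{cor}
Let $\varphi$ be $J$-psh on $(M^4,J)$ and let $\nu:=\nu(\varphi,x)>0$. Then $e^{-2\varphi/\nu}$ fails to be integrable near $x$ if and only if $\varphi\le\nu\log\dist(\cdot,\Sigma)+O(1)$ for some germ of smooth $J$-holomorphic curve $\Sigma$ through $x$.
\end{cor}

\subsection{The ideas behind the proofs}
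If $J$ is $\eps$-close to $J_0$ on a ball, the mollification of a $J$-psh function at a scale which is a small power of $\eps$ is almost psh (section 2). Thus the classical theory describes $\varphi$ over a finite range of scales. Iterating this information gives Theorem \ref{thm skoda} (section 3).

In real dimension four, the same remains true on arbitrarily thin boxes around a $J$-holomorphic curve. In section 4 we mollify $\varphi$ on such boxes and obtain a psh function $\psi\ge\varphi$. If the boxes do not already account for the exponent of $\varphi$, Demailly's approximations of $\psi$ indicate a better curve. This step follows the pattern of Varchenko's adapted coordinates \cite{varchenko} and uses Kiselman's directional Lelong numbers \cite{kiselman}. It ends either with \eqref{eq finite} or with a \textbf{formal} curve along which $\varphi$ has slope $1/c$.

The second case is the hard one. For integrable $J$ the formal curve converges, because it is a branch of a holomorphic function. We replace this argument by a topological one (section 5). We introduce a function of the centre and of the radius of a ball, and we show that its relevant critical points have Morse index at most one. Hence a $2$-chain lying where $\varphi$ is very negative can be pushed deeper and deeper. In the limit we find a linked set of points with large Lelong number, which turns out to contain the required curve. Our function combines Kiselman's Legendre transform \cite{kiselman} with a Fubini--Study weight, whose role is the one it has in Berndtsson's convexity theorem \cite{berndtsson-fano} on $\mathbb{CP}^1$. The use of index bounds goes back to \cite{AF}.

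\subsection{Comments and open problems}
We do not prove openness in real dimension six or more. There, rescaling a polydisc of radii $r_1,r_2,r_3$ multiplies a component of the Nijenhuis tensor by $r_1r_2/r_3$, so thin boxes need not be close to integrable. It would also be interesting to know whether the semicontinuity theorem of \cite{DK} holds for $J$-psh functions.

\section{Discs and approximate plurisubharmonicity}

We write $B_r$ for the ball of radius $r$ centred at $0\in\C^n$. If $J$ is close to $J_0$, the equation of $J$-discs reads
\begin{align}\label{eq CR}
f_{\bar\zeta}=A(f)\overline{f_\zeta},
\end{align}
where $A$ is a smooth complex $n\times n$ matrix which vanishes exactly where $J=J_0$. We say that $J$ is \textbf{$\eps$-flat} on an open set if $\|A\|_{C^3}\le\eps$ there. This property is preserved when a smaller ball is dilated. Below, $\eps_0>0$ is a small dimensional constant.

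We fix a smooth probability density $\chi$ supported in $B_{1/4}$, with $\chi(0)>0$, which is invariant under the rotation of each coordinate. We let $\chi_\theta:=\theta^{-2n}\chi(\cdot/\theta)$.

\begin{lem}\label{lem basic}
Let $J$ be $\eps$-flat on $B_4$, with $\eps\le\eps_0$, and let $\varphi\le0$ be $J$-psh on $B_4$. For $x\in B_1$, $0<r\le\sigma<1$ and $0<\theta\le1$, the following facts hold:
\begin{enumerate}
\item $S(x,2r)/\log r\le S(x,\sigma)/\log\sigma$;
\item $\varphi(x)\le\int\varphi\,k$, for a probability density $k$ supported in $B(x,\theta)$ and such that $|k-\chi_\theta(\cdot-x)|\le C\eps\theta^{-2n}$;
\item the complex Hessian of $\varphi*\chi_\theta$ at $x$ is at least $-C\eps\theta^{-2n-2}\|\varphi\|_{L^1(B(x,\theta))}$.
\end{enumerate}
\begin{proof}
We use the discs of Nijenhuis and Woolf \cite{NW}. Let $T$ be the Cauchy transform on $\D$. For $|v|\le2$, the equation
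\begin{align*}
f=x+\zeta v+T\big(A(f)\overline{f_\zeta}\big)-T\big(A(f)\overline{f_\zeta}\big)(0)
\end{align*}
is solved by contraction in $C^{1,1/2}(\overline\D)$. The solution $f_v$ is a $J$-disc centred at $x$ and depends in a $C^1$ way on $v$. Moreover, $f_0\equiv x$ and $|\partial_vf_v(\zeta)-\zeta\,\mathrm{Id}|\le C\eps|\zeta|$.

If $|y-x|\le\sigma$, there is $|v|\le3/2$ such that $f_v(\sigma)=y$. Since $|f_v(\zeta)-x|\le2|\zeta|$, Hadamard's three circles theorem for $\varphi\circ f_v$ gives $\varphi(y)\le S(x,2r)\log\sigma/\log r$. This is (1).

To get (2), we integrate the sub-mean value inequality for $\varphi\circ f_v$ on $\partial\D$ against $\chi_\theta(v)\,dv$ and, for each $\zeta\in\partial\D$, we change variables by $y=f_v(\zeta)$.

Finally, the Levi form of $J$ differs from the complex Hessian by a second order operator whose coefficients have $C^2$-norm $O(\eps)$. Testing it against $\chi_\theta(x-\cdot)$ gives (3).
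\end{proof}
\end{lem}

Point (1) shows that Lelong numbers exist, that they are finite and that
\begin{align}\label{eq lelong}
\varphi(y)\le\nu(\varphi,x)\log|y-x|,\qquad\mbox{for }|y-x|<1.
\end{align}
In particular, they are upper semicontinuous in $x$. In point (2) we have $k\ge c\theta^{-2n}$ on $B(x,c\theta)$. A chain of balls then gives the \textbf{Harnack inequality}: if $\varphi\le0$ on a domain where $J$ is $\eps_0$-flat, then $\|\varphi\|_{L^1(K')}\le C|\max_K\varphi|$ for any two compact subsets $K,K'$, with $C$ independent of $\varphi$ and $J$.

\begin{lem}[Persistence of slope bounds]\label{lem slope}
Given $0<\nu<\nu_1$, there is $\sigma_1>0$ with the following property. Let $J$ be $\eps_0$-flat on $B_4$, let $\varphi\le0$ be $J$-psh there, and assume that $S(0,\sigma)\ge\nu\log\sigma$ for some $\sigma\le\sigma_1$. Then
\begin{align}\label{eq slope}
S(x,\rho')-S(x,\rho)\le\nu_1\log\frac{2\rho'}{\rho}
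\end{align}
for all $x\in B_{2\sigma}$ and $0<\rho\le\rho'\le3\sigma$.
\begin{proof}
We have $S(x,3\sigma)\ge\nu\log\sigma$. If $\sigma_1$ is small, Lemma \ref{lem basic}(1) gives $-S(x,\rho')\le\nu_1\log(1/\rho')$. Applying it again with the radii $\rho/2$ and $\rho'$, we get
\begin{align*}
S(x,\rho')-S(x,\rho)\le\frac{-S(x,\rho')}{\log(1/\rho')}\log\frac{2\rho'}{\rho},
\end{align*}
and the statement follows.
\end{proof}
\end{lem}

\section{The Skoda type estimate}

We will use Zeriahi's uniform version of Skoda's theorem \cite{zeriahi}. It says that if a family of psh functions is compact in $L^1_{loc}$ and all their Lelong numbers on a compact set $K$ are less than $\lambda$, then $\int_Ke^{-2u/\lambda}$ is bounded on the family.

\begin{prop}\label{prop skoda}
Given $0<\nu<\lambda$, there are $\eps_1,\sigma_1,C>0$ with the following property. Let $J$ be $\eps_1$-flat on $B_4$, let $\varphi\le0$ be $J$-psh there, and assume that $S(0,\sigma)\ge\nu\log\sigma$ for some $\sigma\le\sigma_1$. Then
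\begin{align*}
\int_{B_\sigma}e^{-2\varphi/\lambda}\le C\sigma^{2n}e^{-2S(0,\sigma)/\lambda}.
\end{align*}
\begin{proof}
Fix $\nu<\nu_1<\lambda_1<\lambda$. After a dilation and the addition of a constant, we may assume that $\sigma=1$, that $S(0,1)=0$ and that \eqref{eq slope} holds for $x\in B_2$ and $\rho\le\rho'\le3$.

Choose $R\ge4$ such that $m:=\nu_1\log(4R)+2<\lambda_1\log\frac{R-1}{2}$. Let $\mathcal U$ be the compact family of the psh functions $u\le0$ on $B_R$ with $\max_{\overline B_1}u\ge-m$. Their Lelong numbers on $\overline B_1$ are at most $m/\log\frac{R-1}2$, so $\int_{B_1}e^{-2u/\lambda_1}$ is bounded on $\mathcal U$.

Fix $\theta\in(0,1/2)$. For $x\in B_2$ and $\rho\le1/R$, set
\begin{align*}
\tilde\varphi(y):=\varphi(x+\rho y)-S(x,2R\rho),\qquad u:=\tilde\varphi*\chi_\theta+R^{-2}|y|^2-1.
\end{align*}
By \eqref{eq slope} and the Harnack inequality, $\|\tilde\varphi\|_{L^1(B_{R+1})}\le C(R)$. If $\eps_1$ is small depending on $R$ and $\theta$, Lemma \ref{lem basic} shows that $u\in\mathcal U$. As $u(y)\le S(x+\rho y,\theta\rho)-S(x,\rho)$, we obtain
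\begin{align*}
\frac1{|B_\rho|}\int_{B(x,\rho)}e^{-2S(y,\theta\rho)/\lambda_1}\,dy\le C_0\,e^{-2S(x,\rho)/\lambda_1},
\end{align*}
where $C_0>1$ does \textbf{not} depend on $\theta$. We integrate in $x$ and iterate along the radii $\rho_j:=\theta^j/R$, whose sum is less than $1$. Since $S(\cdot,\rho_0)\ge-C$ on $B_2$, this gives
\begin{align*}
\int_{B_1}e^{-2S(x,\rho_j)/\lambda_1}\,dx\le C\rho_j^{-\eta},\qquad\eta:=\frac{\log C_0}{\log(1/\theta)}.
\end{align*}

The function $\varphi$ is bounded in $L^1(B_2)$ and is a subsolution for the trace of the Levi form. Hence $\|\nabla\varphi\|_{L^1(B_{3/2})}\le C$, by the Riesz decomposition. By Lemma \ref{lem basic}(2), $S(x,\rho)-\varphi(x)$ is at most a constant times the average of $|\varphi-\varphi(x)|$ on $B(x,2\rho)$. Thus $\|S(\cdot,\rho_j)-\varphi\|_{L^1(B_1)}\le C\rho_j$, and
\begin{align*}
\big|B_1\cap\{\varphi<-t\}\big|\le C\rho_j^{-\eta}e^{-2t/\lambda_1}+C\rho_j.
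\end{align*}
Taking $\rho_j$ comparable to $e^{-2t/\lambda_1}$, we bound the right-hand side by $Ce^{-2(1-\eta)t/\lambda_1}$. It remains to choose $\theta$ so small that $(1-\eta)/\lambda_1>1/\lambda$.
\end{proof}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm skoda}]
After a dilation of a chart in which $J(x)=J_0$, Proposition \ref{prop skoda} applies with any $\lambda>\nu>\nu(\varphi,x)$. This gives the lower bound. The upper bound follows from \eqref{eq lelong}.
\end{proof}

\section{Adapted charts and the singularity exponent}

From now on $n=2$, $x=0$, $\varphi\le0$, $\nu:=\nu(\varphi,0)$ and $\lambda:=1/c_0(\varphi)>0$. By Theorem \ref{thm skoda}, $\lambda\le\nu\le2\lambda$.

\begin{dfn}[Adapted charts]
Smooth coordinates $(z,w)$ centred at $0$ are \textbf{adapted} if $A(0)=0$ and $A_{21}(z,0)$ vanishes to infinite order at $z=0$.
\end{dfn}

The second condition says that $\{w=0\}$ is $J$-holomorphic to infinite order. Such charts are constructed in appendix A.

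\subsection{A plurisubharmonic majorant}
Fix an adapted chart, an integer $N\ge2$ and $0<\delta\le1/100$. For $p=(z,w)\ne0$, we set
\begin{align*}
r:=|p|,\qquad\varrho:=\big(|w|^2+r^{2N}\big)^{1/2},\qquad\theta:=r^\delta,\qquad\Phi_p(y):=p+(ry_1,\varrho y_2).
\end{align*}
Pulling back by $\Phi_p$ multiplies $A_{12}$ by $\varrho/r\le\sqrt2$ and $A_{21}$ by $r/\varrho$. Since $A_{21}(z,w)-A_{21}(z,0)$ vanishes on $\{w=0\}$, the structure $\Phi_p^*J$ is $Cr$-flat on any fixed ball. This is where the dimension is used. By Lemma \ref{lem basic}(1), $S(p,\varrho)\ge C\log r$. Hence the Harnack inequality gives
\begin{align}\label{eq L1}
\|\varphi\circ\Phi_p\|_{L^1(B_4)}\le C\log(1/r).
\end{align}

\begin{lem}\label{lem psi}
There is a psh function $\psi$ near $0$ such that, as $p\to0$,
\begin{align}\label{eq psi}
\varphi(p)\le\psi(p)\le\sup_{\Phi_p(B_{\theta/4})}\varphi+o(1).
\end{align}
\begin{proof}
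Let $Ku(p):=\int u\big(\Phi_p(\theta y)\big)\chi(y)\,dy$. If $u$ is psh, then $\int u\big(p+(e^{\tau_1}y_1,e^{\tau_2}y_2)\big)\chi(y)\,dy$ is psh in $(p,\tau)$, depends only on $p$ and $\re\tau$, and is non-decreasing in each $\re\tau_i$. Since $\log(\theta r)$ and $\log(\theta\varrho)$ are psh, $K$ maps psh functions to psh functions.

Fix $p$, work in the coordinates $y$ given by $\Phi_p$, and let $\sigma:=\theta^9$. Since $r\sigma^{-6}\log(1/r)=o(\sigma)$, Lemma \ref{lem basic}(3) and \eqref{eq L1} show that $u:=\varphi*\chi_\sigma+\sigma|y|^2$ is psh on $B_1$. In these coordinates, the derivatives of order $j$ of the kernel of $K$ are $O(\theta^{-4-j})$. So the second derivatives of $Ku-K\varphi$ at $y=0$ are $O(\sigma\theta^{-7}\log(1/r))=o(\theta)$. Therefore the complex Hessian of $K\varphi$ is at least
\begin{align*}
-r^\delta\big(r^{-2}|dz|^2+\varrho^{-2}|dw|^2\big).
\end{align*}

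If $F$ is a holomorphic map into some $\C^k$ and $0<\eta<1$, the complex Hessian of $|F|^{2\eta}$ is at least $\eta^2|F|^{2\eta-2}|dF|^2$. Both $r$ and $\varrho\ge r^N$ are of the form $|F|$. With $\eta:=\delta/(4N)$, it follows that
\begin{align*}
\psi:=K\varphi+r^{2\eta}+\varrho^{2\eta}
\end{align*}
is psh on a punctured neighbourhood of $0$. Being bounded above, it extends across $0$. Finally, $\varphi\le K\varphi+Cr\theta^{-4}\log(1/r)$ by Lemma \ref{lem basic}(2), and \eqref{eq psi} follows.
\end{proof}
\end{lem}

For $b\ge1$, we define
\begin{align*}
\gamma(b):=\lim_{r\to0^+}\frac1{\log r}\sup_{|z|\le r,\,|w|\le r^b}\varphi.
\end{align*}
By \eqref{eq psi}, for $b\le N$ this is the directional Lelong number of $\psi$ with weights $(1,b)$. The supremum of $\psi$ on a bidisc is convex in the logarithms of the radii, and $N$ is arbitrary. Hence the limit exists, $\gamma$ is concave and continuous, $\gamma(b)/b$ is non-increasing, and $\gamma(1)=\nu$. Moreover, near $0$ and locally uniformly in $b$,
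\begin{align}\label{eq kiselman}
\varphi\le\gamma(b)\log\max\big\{|z|,|w|^{1/b}\big\}+C.
\end{align}
Computing the exponent of the right-hand side, we get
\begin{align*}
\Lambda:=\sup_{b\ge1}\frac{\gamma(b)}{1+b}\le\lambda.
\end{align*}

\subsection{Improving the chart}
We denote the right derivative by $D^+$.

\begin{lem}\label{lem improve}
Assume that $\Lambda<\lambda_2<\lambda$. Then, there are an integer $b\ge1$ and an adapted chart, with associated function $\tilde\gamma$, such that
\begin{align*}
\gamma(b)\ge\lambda_2b,\qquad D^+\gamma(b)<\frac\nu2<D^+\tilde\gamma(b).
\end{align*}
If $b\ge2$, the new chart has the form $(z,w-h(z))$ with $h=O(|z|^b)$.
\begin{proof}
Notice that $\lambda_2>\Lambda\ge\nu/2$. Fix $\lambda_2<\lambda_1<\lambda_0<\lambda$. Choose $N$ such that $\lambda_2N>\Lambda(1+N)$, and choose $\delta<1-\Lambda/\lambda_1$. For $p$ near $0$, let $b_p\in[1,N]$ be given by $r^{b_p}=\min\{r,\varrho\}$.

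\textbf{Step 1}. We claim that there are points $p_j=(z_j,w_j)\to0$ at which
\begin{align}\label{eq heavy}
\sup_{\Phi_p(B_\theta)}\varphi\le\big(\gamma(b_p)+\lambda_1\delta\big)\log r.
\end{align}
Indeed, $\varphi\circ\Phi_p-\gamma(b_p)\log r\le C$ on $B_4$, by \eqref{eq kiselman}. If \eqref{eq heavy} fails for all small $p$, Proposition \ref{prop skoda} bounds the average of $e^{-2\varphi/\lambda_0}$ on each $\Phi_p(B_\theta)$ by
\begin{align*}
Cr^{-2(\gamma(b_p)+\lambda_1\delta)/\lambda_0}\le C(r\varrho)^{-2\Lambda/\lambda_1}r^{-2\delta}.
\end{align*}
The last function is integrable, because $\Lambda/\lambda_1+\delta<1$. Since $r$ and $\varrho$ vary by a bounded factor on each of these sets, Fubini's theorem shows that $e^{-2\varphi/\lambda_0}$ is integrable near $0$. This contradicts $\lambda_0<\lambda$. We may assume that $b_{p_j}\to b\in[1,N]$ and that $p_j/r_j$ converges.

\textbf{Step 2}. Let $m$ be a large integer. By Demailly's approximation theorem \cite[Proposition 3.1]{demailly}, there are finitely many holomorphic germs $f$ such that
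\begin{align}\label{eq demailly}
m\psi\le\max_f\log|f|+O(1),\qquad|f|^2e^{-2m\psi}\in L^1_{loc}.
\end{align}
We replace them by a generic basis of their span. By the mean value inequality, $|f|\le C(\rho_1\rho_2)^{-1}e^{m\sup\psi}$ at the centre of any small bidisc of radii $\rho_1,\rho_2$, the supremum being taken on that bidisc. Hence the order $v_{b'}(f)$ of $f$ for the weights $(1,b')$ satisfies
\begin{align}\label{eq orders}
m\gamma(b')-1-N\le v_{b'}(f)\le m\gamma(b'),\qquad\forall\,b'\in[1,N].
\end{align}
In the same way, \eqref{eq psi} and \eqref{eq heavy} give
\begin{align}\label{eq fsmall}
|f|\le r_j^{\,m(\gamma(b)+\lambda_1\delta)-N-2+o(1)}\qquad\mbox{on }\Phi_{p_j}(B_{\theta_j/4}).
\end{align}

Let $\tilde z:=z+aw$, with $a\in\C$ generic and independent of $m$. This change does not affect the orders $v_{b'}$, and $|\tilde z_j|$ is comparable to $r_j$. Up to a unit,
\begin{align*}
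f=\prod_{i=1}^d\big(w-g_i(\tilde z)\big),\qquad d=v_1(f)\le m\nu,
\end{align*}
where the $g_i$ are Puiseux series of order at least $1$. We have $v_{b'}(f)=\sum_i\min\{\ord g_i,b'\}$.

Along a subsequence, $\log|w_j-g_i(\tilde z_j)|/\log r_j$ has a limit $\beta_i\le+\infty$. Since $|w_j|\le r_j^{b+o(1)}$, we have $\min\{\beta_i,b\}=\min\{\ord g_i,b\}$. We now apply \eqref{eq fsmall} on a disc in $\{\tilde z=\tilde z_j\}$, centred at $w_j$ and of radius comparable to $\theta_j\varrho_j$. This yields
\begin{align*}
\sum_i\min\{\beta_i,b+\delta\}\ge m\big(\gamma(b)+\lambda_1\delta\big)-N-2\ge\sum_i\min\{\beta_i,b\}+m\lambda_1\delta-N-2.
\end{align*}
Set $\delta':=\delta(\lambda_1-\lambda_2)/(2\nu)$ and $I:=\{i\mbox{ s.t. }\beta_i\ge b+\delta'\}$. Then $|I|\delta+m\nu\delta'\ge m\lambda_1\delta-N-2$. For large $m$, we get
\begin{align*}
|I|\ge m\lambda_2>d/2.
\end{align*}
In particular, $m\gamma(b)\ge v_b(f)\ge m\lambda_2b$. By the choice of $N$, this forces $b<N$, and hence $|w_j|=r_j^{b+o(1)}$.

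\textbf{Step 3}. The series $g_i$ with $i\in I$ have a common truncation $P$ to the exponents less than $b+\delta'$. Every monodromy conjugate of $I$ meets $I$, so $P$ has integer exponents. These exponents lie in $[b,b+\delta')$, and $|w_j-P(\tilde z_j)|\le r_j^{b+\delta'+o(1)}$. It follows that $b$ is an integer and $P=\alpha\tilde z^b$, with $\alpha=\lim w_j/\tilde z_j^b\ne0$. Once the subsequence is fixed, $\alpha$ depends neither on $f$ nor on $m$.

The roots indexed by $I$ have order exactly $b$. Thus $v_{b'}(f)-v_b(f)\le m(\nu-\lambda_2)(b'-b)$ for $b'>b$. Letting $m\to+\infty$ in \eqref{eq orders}, we find $D^+\gamma(b)\le\nu-\lambda_2<\nu/2$.

In the coordinates $(\tilde z,w-\alpha\tilde z^b)$, each $f$ has order at least $v_b(f)+m\lambda_2\delta'$ for the weights $(1,b+\delta')$. If $b=1$, we replace $z$ by $\tilde z$. If $b\ge2$, then $v_b(\tilde z^b-z^b)\ge b+1$, so we can return to $z$. Lemma \ref{lem formal} provides an adapted chart $(z,w-h(z))$ with $h=\alpha z^b+O(|z|^{b+1})$. In this chart $\tilde\gamma(b)=\gamma(b)$. From $\varphi\le\psi$, \eqref{eq demailly} and \eqref{eq orders} we get $\tilde\gamma(b+\delta')\ge\gamma(b)+\lambda_2\delta'$. By concavity, $D^+\tilde\gamma(b)\ge\lambda_2>\nu/2$.
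\end{proof}
\end{lem}

\begin{prop}[Dichotomy]\label{prop dichotomy}
There is an adapted chart in which either $\gamma(b)=\lambda(1+b)$ for some $b\ge1$, or
\begin{align}\label{eq formal}
\lambda b\le\gamma(b)<\lambda(1+b),\qquad\forall\,b\ge1.
\end{align}
\begin{proof}
It suffices to find a chart with $\Lambda=\lambda$. Indeed, if the supremum defining $\Lambda$ is then not attained, $\gamma(b)/b$ decreases to $\lambda$.

As long as $\Lambda<\lambda$ we apply Lemma \ref{lem improve}, with values $\lambda_{2,j}\to\lambda$. Assume that the process never stops. By concavity and the inequalities on the right derivatives, the integers $b_j$ are strictly increasing. So the charts converge as formal power series. By Lemma \ref{lem formal}, there is an adapted chart whose function $\gamma$ agrees at $b_j$ with that of the $j$-th chart, for all large $j$. In this chart $\gamma(b_j)\ge\lambda_{2,j}b_j$, whence $\Lambda=\lambda$.
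\end{proof}
\end{prop}

\section{From formal curves to pseudo-holomorphic curves}

The goal of this section is the following statement.

\begin{prop}\label{prop curve}
If \eqref{eq formal} holds, there is a germ of smooth $J$-holomorphic curve $\{w=h(z)\}$ such that $h$ vanishes to infinite order at $0$.
\end{prop}

Since $\lambda\le\gamma(2)/2<3\lambda/2$, we can fix constants such that
\begin{align}\label{eq constants}
\frac{\gamma(2)}2<\nu_1<\mu<\frac32\lambda',\qquad\lambda'<\lambda.
\end{align}
We set $\kappa:=(\lambda-\lambda')/3$ and $K:=4/\kappa^2$.

\subsection{Cylindrical coordinates}
Given an integer $k\ge2$, write
\begin{align*}
z=e^Z,\qquad w=z^kW,\qquad x=(Z,W)\in(\C/2\pi i\mathbb Z)\times\C,\qquad s:=\re Z.
\end{align*}
As in subsection 4.1, $J$ is $Ce^s$-flat in these coordinates when $W$ is bounded. Balls and the function $S$ now refer to them.

\begin{lem}\label{lem cylinder}
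Let $W$ range in a compact subset of $\C$. There is $\rho_0>0$ such that \eqref{eq slope} holds whenever $s$ is sufficiently negative and $\rho\le\rho'\le\rho_0$. If the compact set does not contain $0$, the same is true with a constant smaller than $\lambda'$ in place of $\nu_1$.
\begin{proof}
Take $\psi$ from Lemma \ref{lem psi} with $N=k+1$, and let $g(\sigma,\sigma')$ be its maximum on the bidisc of radii $e^\sigma,e^{\sigma'}$. As $\sigma\to-\infty$, the functions $\psi(e^\sigma z,e^{k\sigma}w)-g(\sigma,k\sigma)$ subconverge to psh functions $\psi_\infty$ on $\C^2$. By convexity of $g$, the maximum of $\psi_\infty$ on the bidisc of radii $R,R^k$ is $\gamma(k)\log R$. Liouville's theorem on the orbits $\zeta\mapsto(\zeta z,\zeta^kw)$ gives
\begin{align*}
\psi_\infty=\gamma(k)\re Z+u(W),\qquad u\le\frac{\gamma(k)}k\log^+|W|,\qquad\max_{|W|\le1}u=0.
\end{align*}
Convexity in $\sigma'$ gives $u\le(\gamma(k+1)-\gamma(k))\log|W|\le\lambda\log|W|$ for $|W|\le1$. Hence $u-\lambda\log|W|$ is subharmonic. It is at most $(\gamma(k)/k-\lambda)\log^+|W|$, and its maximum on the closed unit disc is $0$.

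Therefore every limit $\psi_\infty$ satisfies $S(x,4)-S(x,\rho)\le C+\nu_0\log(1/\rho)$, with $C$ uniform. Here $\nu_0=\gamma(k)/k<\nu_1$ in the first case, and $\nu_0=\gamma(k)/k-\lambda<\lambda'$ in the second. By Hartogs' lemma and \eqref{eq psi}, for each fixed $\rho$ the function $\varphi$ satisfies the same inequality up to an error $o(1)$ as $s\to-\infty$. We conclude by Lemma \ref{lem slope}.
\end{proof}
\end{lem}

Until the last paragraph of this section we take $k=2$, $|W|\le1$ and $s$ sufficiently negative. Then $S(x,\rho_0)\ge-C|s|$. We consider the closed set
\begin{align*}
E:=\{x\mbox{ s.t. }\nu(\varphi,x)\ge\lambda'\}.
\end{align*}
By Lemma \ref{lem cylinder}, $W\to0$ on $E$ as $s\to-\infty$. At this stage we do not know that $E$ is non-empty.

\subsection{The index estimate}
Let $|\xi|_x^2:=(|\xi|^2+|J_x\xi|^2)/2$. For $t\le t_0$, define
\begin{align*}
F(x,t):=\max_{|y-x|\le\rho_0}\Big[\varphi(y)-\frac\mu2\log\big(1+e^{-2t}|y-x|_x^2\big)\Big]-\lambda't.
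\end{align*}
Since $\mu>\nu_1$, Lemma \ref{lem cylinder} shows that $\xi:=e^{-t}(y-x)$ is uniformly bounded at maximizers $y$. We fix $t_0$ so that the constraint $|y-x|\le\rho_0$ is inactive. Then $F$ is locally semiconvex, and
\begin{align}\label{eq F bounds}
S(x,e^t)-C\le F(x,t)+\lambda't\le S(x,Ce^t).
\end{align}

At a point $(x,t)$, we view $\R^4$ as a Hermitian space by means of $J_x$ and $|\cdot|_x$. Every real linear map $\ell:\C\to\R^4\times\R$ can be written as
\begin{align*}
\ell(\zeta)=\big(X\zeta+e^t\beta\bar\zeta,\ 2\re(\tau\zeta)\big),\qquad X,\beta\in\R^4,\ \tau\in\C.
\end{align*}
We let $\Delta_\ell:=\partial_\zeta\partial_{\bar\zeta}$ along $\ell$. We denote by $Q_x(X)$ the value of $f_{\zeta\bar\zeta}(0)$ for a local $J$-holomorphic map $f$ with $f(0)=x$ and differential $\zeta\mapsto X\zeta$. Differentiating \eqref{eq CR}, we see that $Q_x$ is a real quadratic map whose coefficients are $O(e^s)$ in $C^1$.

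\begin{lem}\label{lem hessian}
Let $F$ be twice differentiable at $(x,t)$, and let $y$ be a maximizer. Set $\Gamma:=1+|\xi|_x^2$, $u:=\langle\xi,\beta\rangle$ and $m:=|\tau|+|\beta|$. Then
\begin{align}
\partial_tF&=\mu\frac{|\xi|_x^2}\Gamma-\lambda',\qquad\nabla_xF=\mu e^{-t}\frac\xi\Gamma+O(e^s),\label{eq gradient}\\
\Delta_\ell F+\nabla_xF\cdot Q_x(X)&\ge\frac\mu2\,\frac{|u|^2-|\beta|_x^2-4\re(\bar\tau u)}\Gamma-Ce^s\big(|X|+e^tm\big)\big(|X|+m\big).\label{eq hessian}
\end{align}
\begin{proof}
Formula \eqref{eq gradient} follows by differentiating with $y$ fixed. For \eqref{eq hessian}, choose linear coordinates in which $J_x=J_0$ and $|\cdot|_x=|\cdot|$. Let $y(\zeta)$ be a local $J$-holomorphic map with
\begin{align*}
y(0)=y,\qquad y_\zeta(0)=X+e^t(2\tau-u)\xi.
\end{align*}
Since $|y-x|\le Ce^t$, we have $|y_{\bar\zeta}(0)|\le Ce^{s+t}|y_\zeta(0)|$. Set
\begin{align*}
\big(x(\zeta),t(\zeta)\big):=(x,t)+\ell(\zeta)+\big(y_{\zeta\bar\zeta}(0)|\zeta|^2,0\big).
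\end{align*}
By the definition of $F$,
\begin{align*}
F\big(x(\zeta),t(\zeta)\big)\ge\varphi\big(y(\zeta)\big)-\frac\mu2\log\Big(e^{2t(\zeta)}+|y(\zeta)-x(\zeta)|^2_{x(\zeta)}\Big)+(\mu-\lambda')t(\zeta),
\end{align*}
with equality at $\zeta=0$. We average on small circles and use that $\varphi\circ y$ is subharmonic. We get
\begin{align*}
\Delta_\ell F+\nabla_xF\cdot y_{\zeta\bar\zeta}(0)\ge-\frac\mu2\,\partial_\zeta\partial_{\bar\zeta}\log\Big(e^{4\re(\tau\zeta)}+e^{-2t}|y(\zeta)-x(\zeta)|^2_{x(\zeta)}\Big)\Big|_{\zeta=0}.
\end{align*}

We now make three simplifications: we replace $y_{\zeta\bar\zeta}(0)$ by $Q_x(X)$, we freeze the norm at $x$, and we drop $y_{\bar\zeta}(0)$. Each of them costs at most $Ce^s(|X|+e^tm)(|X|+m)$. The terms in $\zeta^2$ and $\bar\zeta^2$ of $y(\zeta)$ do not contribute. So we are left with the logarithm of
\begin{align*}
\mathcal G(\zeta):=e^{4\re(\tau\zeta)}+\big|\xi+(2\tau-u)\xi\zeta-\beta\bar\zeta\big|^2.
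\end{align*}
At $\zeta=0$ we have $\mathcal G=\Gamma$, $\mathcal G_\zeta=(2\tau-u)\Gamma$ and $\mathcal G_{\zeta\bar\zeta}=4|\tau|^2+|2\tau-u|^2|\xi|^2+|\beta|^2$. Hence
\begin{align*}
(\log\mathcal G)_{\zeta\bar\zeta}=\frac{4|\tau|^2-|2\tau-u|^2+|\beta|^2}\Gamma=\frac{|\beta|^2-|u|^2+4\re(\bar\tau u)}\Gamma,
\end{align*}
and the statement follows.
\end{proof}
\end{lem}

Next, we add a barrier to $F$. Let
\begin{align*}
q:=-s+e^{s/2}\big(1+|W|^2\big).
\end{align*}
The complex Hessian of $q$ is at least $ce^{s/2}$, and its real Hessian is $O(e^{s/2})$. Let $a_0$ be a large constant. We call \textbf{admissible} any function
\begin{align*}
G:=F+P,\qquad P:=\frac{t^2}L+\Theta(q),\qquad L:=Ka|s|,
\end{align*}
where $a\ge a_0$ and $\Theta$ is smooth and convex, with $\Theta\ge a_0q$ and $a/4\le\Theta'\le10\,\Theta^2$. The constants below do not depend on $a$ and $\Theta$.

By \eqref{eq F bounds} and Lemma \ref{lem cylinder}, $F\ge-\nu_1|t|-C|s|$ everywhere, and $F\ge-C|s|$ where $|W|\ge1/4$. Thus, if $a_0$ is large, on $\{G\le2\}$ we have
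\begin{align}\label{eq deep}
|W|<\frac14,\qquad\frac{t^2}L+\frac\Theta2\le\nu_1|t|,\qquad|t|\ge4|s|.
\end{align}

\begin{lem}[Index estimate]\label{lem index}
There is $q_0$ with the following property. Let $G$ be admissible, and let $\mathcal K$ be a compact subset of $\{G\le1\}\cap\{q\ge q_0\}$. If $F$ is replaced by a sufficiently fine mollification, all the critical points of $G$ in $\mathcal K$ have index at most one. This persists under $C^2$-small perturbations, and is uniform on compact families of admissible functions.
\begin{proof}
Since $F$ is semiconvex, the singular part of its Hessian is nonnegative. So a mollification of $F$ satisfies \eqref{eq gradient} and \eqref{eq hessian} with the right-hand sides averaged over some probability distribution of $\xi$, up to arbitrarily small errors. We omit these errors and denote the average by $\mathbb E$.

By \eqref{eq deep}, $|t/s|\le\nu_1Ka\le C\Theta'$ and $|\nabla_xP|\le C\Theta'$. Moreover, $\Theta'$ and $L$ are bounded by polynomials in $|t|$. If $q_0$ is large, the product of $e^t$ with any of the finitely many polynomials in $|t|$ met below is at most $e^{t/2}\le e^{2s}$.

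At a critical point, \eqref{eq gradient} gives
\begin{align*}
\mathbb E\frac{|\xi|_x^2}\Gamma=\frac{\lambda'-2t/L}\mu\ge\frac{\lambda'}\mu,\qquad\Big|\mathbb E\frac\xi\Gamma\Big|\le Ce^t\Theta'.
\end{align*}
As the complex dimension is two, some unit vector $e$ satisfies $\mathbb E\big(|\langle\xi,e\rangle|^2/\Gamma\big)\ge\lambda'/(2\mu)$. Also $\mathbb E(1/\Gamma)\le1-\lambda'/\mu$. Hence, for $\beta\in\C e$,
\begin{align*}
\mathbb E\frac{|u|^2-|\beta|_x^2}\Gamma\ge\Big(\frac{3\lambda'}{2\mu}-1\Big)|\beta|_x^2,
\end{align*}
and the constant is positive by \eqref{eq constants}.

On the other hand, let $\hat\tau:=\tau-(t/s)\,\partial_\zeta(s\circ\ell)$. By convexity of $\Theta$,
\begin{align*}
\Delta_\ell P\ge\frac2L|\hat\tau|^2+c\,\Theta'e^{s/2}|X|^2-C\Theta'e^{2t}|\beta|^2.
\end{align*}
We add this to \eqref{eq hessian}, and use that $\nabla_xF=-\nabla_xP$ and $|\tau|\le|\hat\tau|+C\Theta'(|X|+e^t|\beta|)$. For $\beta\in\C e$, we obtain
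\begin{align*}
\Delta_\ell G&\ge c|\beta|^2+c\,\Theta'e^{s/2}|X|^2+\frac2L|\hat\tau|^2-Ce^s\big(\Theta'|X|^2+|X||\hat\tau|+|X||\beta|\big)\\
&\quad-Ce^{2s}\Big(|X|^2+|\beta|^2+\frac{|\hat\tau|^2}L\Big).
\end{align*}
Since $e^{2s}L\le C\Theta'|s|e^{2s}$, the right-hand side is a positive definite form in $(|X|,|\beta|,|\hat\tau|)$ when $q_0$ is large.

Assume that the Hessian of $G$ is negative definite on a $2$-plane. After a perturbation, this plane projects isomorphically onto the complex line $\R^4/\C e$. Parametrizing it by a complex coordinate of that line, we get a map $\ell$ with $\beta\in\C e$ and $\Delta_\ell G<0$. This is a contradiction. The last assertions hold because the lower bound for $\Delta_\ell G$ is positive definite.
\end{proof}
\end{lem}

\subsection{The set $E$ is linked}
Let $U:=\{s<-3q_0,\ |W|<1\}$.

\begin{lem}\label{lem linked}
If $q_0$ is large, no circle $\{Z=Z_0,\ |W|=1/2\}\subset U$ bounds in $U\smallsetminus E$.
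\begin{proof}
Set $a_j:=4^ja_0$, $h_j:=2^{-j}q_0$ and $q_{j+1}:=q_j+h_j$, so that $q_j<3q_0$. On $\{q\ge q_j\}$, let
\begin{align*}
\Theta_j(q):=a_j(q-q_j+h_j),\qquad G_j:=F+\frac{t^2}{Ka_j|s|}+\Theta_j(q).
\end{align*}
The functions $\Theta_j$ and $\Theta_{j+1}$ agree at $q_{j+1}$. Hence $\max\{a_0q,2^ja_0q_0\}\le\Theta_j\le a_jq$ for $q\ge q_j$, and $G_j$ is admissible.

On $\{W=0\}$, as long as $t/s$ is bounded, \eqref{eq kiselman}, \eqref{eq formal} and \eqref{eq F bounds} give $F\le-3\kappa|t|+O(1)$. Recall that $\kappa^2K=4$. Thus, when $W=0$ and $s$ is sufficiently negative depending on $j$,
\begin{align}\label{eq inner}
G_j<-2\ \mbox{ if }\ t=\kappa Ka_js,\qquad G_{j+1}<-2\ \mbox{ if }\ \kappa Ka_{j+1}s\le t\le\kappa Ka_js.
\end{align}
Let $c_{j,\sigma}$ be the circle $\{s=\sigma,\ W=0,\ t=\kappa Ka_j\sigma\}$.

\textbf{Claim}. For every $j$ and all sufficiently negative $\sigma$, there is a $2$-chain $C_j$ in $\{G_j<0\}\cap\{q\ge q_j\}$ whose boundary is $c_{j,\sigma}$ plus a cycle in $\{q=q_j\}$.

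For $j=0$ we take a union of the circles $c_{0,\sigma'}$. This is allowed by \eqref{eq inner} once $q_0$ is large. Assume that $C_j$ is given, with $\sigma$ in the range of \eqref{eq inner}. We choose two smooth, convex, non-decreasing functions of $q$:
\begin{enumerate}
\item $\omega$ vanishes on $C_j$, grows superlinearly and satisfies $\omega'\le\omega+1$;
\item $g$ vanishes near $q_j$, with $0\le g-(\Theta_{j+1}-\Theta_j)^+\le1$ and $g'\le3a_j$.
\end{enumerate}
Let $\tilde G:=F+t^2/(Ka_{j+1}|s|)+\Theta_j+\omega$. For $\vartheta,\epsilon\in[0,1]$, the function $\tilde G+\vartheta(g+\epsilon)$ is admissible. By \eqref{eq deep} and the growth of $\omega$, the set $\{\tilde G\le1\}\cap\{q\ge q_j\}$ is compact and avoids $\{|W|=1\}$ and $\{t=t_0\}$. We have $\tilde G<0$ on $C_j$ and $\tilde G+g<0$ on $\partial C_j$.

We replace $F$ by a fine mollification plus a small constant, chosen so that the new function is larger than $F$. We may assume that the last two inequalities persist, and that $0$ is a regular value of the restriction of $\tilde G$ to $\{q=q_j\}$. Consider
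\begin{align*}
H:=\frac{\tilde G}{g+\epsilon}\qquad\mbox{on }\{q\ge q_j\}.
\end{align*}
For small $\epsilon>0$ we have $C_j\subset\{H<0\}$ and $\partial C_j\subset\{H<-1\}$, and the restriction of $H$ to $\{q=q_j\}$ has no critical value in $[-1,0]$. A critical point of $H$ at level $-\vartheta$ is a critical point of $\tilde G+\vartheta(g+\epsilon)$ at level $0$, with the same index. After perturbing $H$ to a Morse function, Lemma \ref{lem index} shows that $\{H\le0\}$ is obtained from $\{H\le-1\}$ by attaching cells of dimension at most one. Therefore $\partial C_j$ bounds a chain in $\{H\le-1\}$.

We cut this chain along $\{q=q_{j+1}\}$ and keep the part in $\{q\ge q_{j+1}\}$, where $G_{j+1}<0$. Then we join $c_{j,\sigma}$ to $c_{j+1,\sigma}$ by means of \eqref{eq inner}. The claim follows.

\textbf{Conclusion}. Assume that the circle bounds a chain with compact support $Y\subset U\smallsetminus E$. Together with the disc $D:=\{Z=Z_0,\ |W|\le1/2\}$, this chain forms a $2$-cycle. Since $H_2(U)=0$, the cycle bounds a $3$-chain $V$ in $U$.

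By Lemma \ref{lem slope} and \eqref{eq F bounds}, $F$ is bounded below on $Y\times(-\infty,t_0]$. But $F<-2^ja_0q_0$ on $C_j$. So, for large $j$, the projection of $C_j$ to the $x$-space misses $Y$. For very negative $\sigma$, its boundary misses $V$. Hence its intersection number with $D$ is zero. On the other hand, it lies in $\{|W|<1/4\}$ and has degree $\pm1$ over $Z_0$, so this number is $\pm1$. This is a contradiction.
\end{proof}
\end{lem}

\subsection{Regularity of $E$}
The argument with conics in the next proof is taken from D. Coman \cite{coman}.

\begin{lem}\label{lem flat}
For every $\eta>0$ there is $r_0>0$ such that, for $x\in E\cap U$ and $r\le r_0$, the set $E\cap B(x,r)$ lies within distance $\eta r$ of a $J_x$-complex line $L_{x,r}$ through $x$. Moreover, the part of $E\cap U$ in any unit ball is covered by $Cr^{-2}$ balls of radius $r$.
\begin{proof}
Let $x_j\in E\cap U$ and $r_j\to0$. By Lemma \ref{lem cylinder},
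\begin{align*}
\varphi(x_j+r_jy)-S(x_j,r_j)\le\nu_1\log(2+2|y|)
\end{align*}
on larger and larger balls. By the Harnack inequality, these functions subconverge as distributions to a function $v$ with the same upper bound, psh for the constant structure $\lim J_{x_j}$. By \eqref{eq lelong}, $v$ has Lelong number at least $\lambda'$ at every limit point of the sets $(E-x_j)/r_j$.

Assume that three such points do not lie on a complex line. A generic conic through them is smooth and is not contained in $\{v=-\infty\}$. The Riesz mass of $v$ on it is at least $3\lambda'$ and at most $2\nu_1$, contradicting \eqref{eq constants}. This proves the first statement.

The same compactness shows that the trace of the Levi form of $\varphi$ has mass at least $cr^2$ on $B(x,r)$, for $x\in E\cap U$ and small $r$. Its mass on unit balls is bounded, by Lemma \ref{lem cylinder} and the Harnack inequality. The second statement follows.
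\end{proof}
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop curve}]
Fix a small $\eta$. We say that $(x,r)$ is \textbf{linked} if the circle of radius $r/10$ centred at $x$ and normal to $L_{x,r}$ does not bound in $U\smallsetminus E$. In that case, every normal disc of radius $r/10$ centred on $L_{x,r}\cap B(x,r/2)$ meets $E$. Hence every point of $L_{x,r}\cap B(x,r/2)$ is within $\eta r$ of $E$. It follows that $L_{x,r/2}$ makes an angle $O(\eta)$ with $L_{x,r}$, and that $(x,r/2)$ is linked.

If $x\in E$ and $s$ is sufficiently negative, we can take $L_{x,r_0}$ almost parallel to $\{W=0\}$. Then $(x,r_0)$ is linked by Lemma \ref{lem linked}, which also shows that $E$ meets every slice $\{Z=Z_0\}$ of $U$. Thus, on some half-cylinder $\{s<s_1\}$, the set $E$ is Reifenberg flat with respect to complex lines, with a constant that tends to $0$ with the scale.

Reifenberg's construction (see \cite{reifenberg}, \cite{david}) gives, for $r=2^{-i}r_0$, properly embedded smooth surfaces $\Sigma_r$ with the following property. The surface $\Sigma_r$ is $o(r)$-close to $E$, and near each $x\in E$ it is a graph over $L_{x,r}$ with slope $o(1)$, as $r\to0$. We orient it by these complex lines. Consecutive surfaces are normal graphs over each other, so they all have degree one over the $Z$-cylinder. By Lemma \ref{lem flat}, their areas in unit balls are uniformly bounded.

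By the Federer--Fleming theorem, the $\Sigma_r$ subconverge to an integral cycle supported in $E$ and of degree one. Their tangent planes are asymptotically complex and positively oriented. By lower semicontinuity of the mass, the limit is semicalibrated by the fundamental form of any Hermitian metric, i.e. it is $J$-holomorphic.

We return to the coordinates $(z,w)$. There the cycle has finite mass near $0$, so it extends across $0$ as a cycle. Its support lies in $\{|w|\le|z|^2\}$ and it has degree one over the $z$-axis, so its density at $0$ is one. A semicalibrated cycle has bounded generalized mean curvature. By Allard's theorem \cite{allard} and elliptic regularity, near $0$ it is a smooth $J$-holomorphic graph $\{w=h(z)\}$ with $h=O(|z|^2)$. Along this graph $\nu(\varphi,\cdot)\ge\lambda'$.

Assume that $h$ has finite order $k\ge2$. By Lemma \ref{lem formal}, $h(z)/z^k$ tends to a non-zero limit. This contradicts the second part of Lemma \ref{lem cylinder} for this value of $k$.
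\end{proof}

\section{Proof of the main theorem}

We prove Theorem \ref{thm main} in the chart given by Proposition \ref{prop dichotomy}.

\textbf{The case $\gamma(b)=\lambda(1+b)$}. By \cite[Proposition 1.1]{IR}, there are local $J$-holomorphic maps with any prescribed finite jet along the real axis. We choose one that agrees with $t\mapsto(t,0)$ to an order larger than $b$. Its image $\Sigma$ is a graph $\{w=h(z)\}$, and $h=O(|z|^b)$ by Lemma \ref{lem formal}(3). Then \eqref{eq kiselman} gives \eqref{eq finite}.

\textbf{The case \eqref{eq formal}}. Let $\Sigma$ be the curve given by Proposition \ref{prop curve}. Using a smooth family of $J$-discs transverse to $\Sigma$, we choose coordinates such that $J(0)=J_0$, $\Sigma=\{w=0\}$ and the maps $\zeta\mapsto(z,\zeta)$ are $J$-holomorphic. Since $\Sigma$ has infinite order of contact with the former axis, $\gamma$ is unchanged. After a dilation, \eqref{eq CR} becomes, on the bidisc of radius $4$,
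\begin{align*}
z_{\bar\zeta}=A_{11}(z,w)\overline{z_\zeta},\qquad w_{\bar\zeta}=A_{21}(z,w)\overline{z_\zeta},
\end{align*}
where $\|A\|_{C^2}\le\eps$ and $A_{21}(z,0)=0$.

Let $|z_0|\le1$ and $0<|w_0|\le1/2$. Choose the integer $N\ge1$ such that $u_0:=2^Nw_0$ satisfies $1/2<|u_0|\le1$. We look for a $J$-disc $f=(z,\zeta^Nu)$ by solving
\begin{align*}
z=2z_0\zeta+T_0\big(A_{11}(z,\zeta^Nu)\overline{z_\zeta}\big),\qquad u=u_0+T_1\big(\zeta^{-N}A_{21}(z,\zeta^Nu)\overline{z_\zeta}\big).
\end{align*}
Here $T_0$ is the Cauchy transform corrected by a complex affine function so as to vanish at $0$ and $1/2$. Similarly, $T_1$ is the Cauchy transform corrected by a constant so as to vanish at $1/2$.

Since $A_{21}(z,0)=0$, both coefficients and their derivatives in $(z,u)$ are $O(\eps)$, \textbf{uniformly in $N$}. Thus, for small $\eps$, the system is solved by contraction in $W^{1,4}(\D)$. We get a $J$-disc $f=(z,w)$ with $f(1/2)=(z_0,w_0)$, $z=O(|\zeta|)$ and $w=O(|\zeta|^N)$.

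By \eqref{eq kiselman} and \eqref{eq formal}, $\varphi\circ f\le\lambda N\log|\zeta|+O(1)$ near $0$. As $\varphi\circ f\le0$, the maximum principle removes the error term. Therefore
\begin{align*}
\varphi(z_0,w_0)\le-\lambda N\log2\le\lambda\log(2|w_0|),
\end{align*}
which is \eqref{eq infinite}.

\textbf{Conclusion}. In the first case, $\{\varphi<\log r\}$ contains a bidisc whose radii are comparable to $r^{c/(1+b)}$ and $r^{bc/(1+b)}$. In the second case, it contains a tube of radius comparable to $r^c$ around a fixed piece of $\Sigma$. In both cases its volume in any neighbourhood of $0$ is at least a constant times $r^{2c}$, for small $r$. Since $\int_0r^{-2c-1}r^{2c}\,dr$ diverges, $e^{-2c\varphi}$ is not integrable. \qed

\appendix
\section{Formal pseudo-holomorphic graphs}

\begin{lem}\label{lem formal}
Adapted charts exist. Moreover, if $(z,w)$ is adapted, the following facts hold:
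\begin{enumerate}
\item for every integer $k\ge1$ and every $\alpha\in\C$, there is a smooth $h=\alpha z^k+O(|z|^{k+1})$ such that $(z,w-h(z))$ is adapted;
\item if the charts $(z,w-h_j(z))$ are adapted and the Taylor series of the $h_j$ converge formally, their limit is the Taylor series of a smooth $h$ such that $(z,w-h(z))$ is adapted;
\item if $\{w=h(z)\}$ is $J$-holomorphic and $h$ has finite order $k\ge1$ at $0$, then $h=\alpha z^k+O(|z|^{k+1})$ with $\alpha\ne0$.
\end{enumerate}
\begin{proof}
Take any chart with $A(0)=0$. By \eqref{eq CR}, a tangent plane of the graph of $h$ is $J$-complex if and only if there is $\beta\in\C$ such that, with $m:=A_{11}+A_{12}\bar\beta$,
\begin{align*}
\beta=h_z+h_{\bar z}\bar m,\qquad h_{\bar z}=A_{21}+A_{22}\bar\beta-h_zm.
\end{align*}
Near $0$, the first equation determines $\beta$. The second then takes the form $h_{\bar z}=R(z,h,dh)$, where $R$ is smooth, $R(0,0,\cdot)=0$ and $R(z,0,0)=A_{21}(z,0)$. If $h(0)=0$, the chart $(z,w-h(z))$ is adapted exactly when this equation holds to infinite order at $0$.

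Since $R(0,0,\cdot)=0$, changing $h$ by $O(|z|^{l+1})$ changes $R(z,h,dh)$ by $O(|z|^{l+1})$. So an error of order $l$ in the equation can be removed by adding to $h$ a homogeneous polynomial in $z,\bar z$ of degree $l+1$. Starting from $h=0$ and using Borel's lemma, we obtain an adapted chart.

In an adapted chart, $h=O(|z|^k)$ implies $R(z,h,dh)=O(|z|^k)$. This gives (3), and also (1) if we start the induction from $\alpha z^k$. Point (2) follows from Borel's lemma.
\end{proof}
\end{lem}

\end{document}
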